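# Exact bounds on the off-critical Casimir amplitudes and on the capillary critical point of Ising films

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an Ising film of thickness $D$ between two walls that prefer the same component, keeping all fluctuations. For every temperature, thickness and dimension $d\ge2$, we prove that the maximum over the reservoir field of the Casimir amplitude for the grand potential lies between $2\sigma D^{d-1}+\Delta_0$ and $2\sigma D^{d-1}+2\Delta_0+2\Delta_{+-}$. Here $\sigma$ is the interface tension, and $\Delta_0$ and $\Delta_{+-}$ are the zero-field amplitudes for like and unlike walls. Below $T_c$ the ratio of the two bounds tends to one as $D$ grows. We also bound the maximal force from both sides. For $d=3$ we prove that first-order capillary condensation persists to within an inverse power of $D$ of the bulk critical temperature. It cannot occur above the critical temperature of a film with free surfaces. With published Monte Carlo data, this implies a critical-point shift at least twice that of the renormalized local functional theory.

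## I. Introduction

Two walls immersed in a near-critical fluid attract each other if they prefer the same component [1]. The attraction grows when the reservoir is poor in that component. Below the bulk critical temperature $T_c$, the preferred phase can also condense in the gap. This transition ends at a capillary critical temperature $T_c^{\rm ca}$, and scaling predicts $T_c-T_c^{\rm ca}\propto D^{-1/\nu}$ [2]. Far below $T_c^{\rm ca}$, Kelvin's macroscopic argument gives a force per unit area $2\sigma/D$ at the transition [3].

We measure energies in units of $k_BT$. Per unit area, we write the interaction grand potential as $-\Delta/D^{d-1}$ and the attractive force as $\mathcal A/D^d$. Okamoto and Onuki [4] calculated $\Delta$ and $\mathcal A$ from a renormalized local functional. They found off-critical values 10–100 times those at the critical point. They placed the capillary critical point at $t=-3.14$, where $t=(T/T_c-1)(D/\xi_0)^{1/\nu}$ and $\xi_0$ is the correlation-length amplitude above $T_c$. Their functional is approximate and omits long-wavelength lateral fluctuations.

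The enhancement has also been found numerically in Ising strips [5], in mean-field theory [6], and by simulation in three dimensions [7]. The capillary critical point was simulated in Ref. [8], and the soluble models are reviewed in Ref. [9]. Reflection positivity fixes the sign of the force between mirror-image bodies and constrains the amplitudes at criticality [10]. We know of no earlier exact bound on the off-critical enhancement that holds throughout the critical region.

In this paper we prove, for the Ising model in a reservoir field $h$,

$$
2\sigma D^{d-1}+\Delta_0\;\le\;\sup_h\Delta\;\le\;2\sigma D^{d-1}+2\Delta_0+2\Delta_{+-}. \tag{1.1}
$$

Both bounds contain only zero-field quantities. For $d=3$ and large $D$ we also prove

$$
T_c\,(1-CD^{-1/224})\;\le\;T_c^{\rm ca}(D)\;\le\;T_c^{\rm free}(D), \tag{1.2}
$$

where $C$ is a constant and $T_c^{\rm free}$ is the critical temperature of the film with free surfaces. The upper bound in Eq. (1.2) is a direct application of an inequality of Ding, Song and Sun [11]. The lower bound needs estimates that deteriorate only as powers of $T_c-T$. The usual coarse graining at fixed temperature [12] does not provide such estimates.

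Section II treats the amplitudes and Sec. III the capillary transition. The appendices derive the correlation inequalities that we need. Scaling and universality are assumed only when we compare with published numbers.

## II. Casimir amplitudes at arbitrary composition

### A. Model and definitions

Spins $s_x=\pm1$ occupy the layers $z=1,\dots,D$ of the hypercubic lattice, with $N^{d-1}$ sites per layer. Their weight is

$$
\exp\Big(K\sum_{\langle xy\rangle}s_xs_y+h\sum_xs_x\Big),\qquad K\propto1/T .
$$

The walls are the layers $z=0$ and $D+1$, frozen to $a,b=\pm$ and coupled to the film by the same $K$. With $Z_{ab}$ the partition function and $p(h)$ the bulk pressure, we set

$$
f_{ab}(D,h)=-\lim_{N\to\infty}N^{1-d}\ln Z_{ab},\qquad \omega_{ab}=f_{ab}+Dp(h), \tag{2.1}
$$

and $f_{ab}(0,h)=-Kab$. The limit does not depend on the lateral boundary condition. Cutting bonds shows that $|\omega_{ab}|\le3K$. Spin reversal gives $\omega_{--}(D,h)=\omega_{++}(D,-h)$.

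We show below that $\omega_{ab}(\infty,h)$ exists. We define

$$
\begin{aligned}
U(D,h)&=\omega_{++}(\infty,h)-\omega_{++}(D,h),\\
V(D,h)&=\omega_{+-}(D,h)-\omega_{+-}(\infty,h),\\
F(D,h)&=\omega_{++}(D+1,h)-\omega_{++}(D,h).
\end{aligned} \tag{2.2}
$$

The amplitudes are $\Delta=D^{d-1}U$ and $\mathcal A=D^dF$. In zero field we write $\Delta_0=D^{d-1}U(D,0)$ and $\Delta_{+-}=D^{d-1}V(D,0)$.

The zero-field cost of reversing one wall is

$$
\sigma_D=f_{+-}(D,0)-f_{++}(D,0)=\sigma+U(D,0)+V(D,0). \tag{2.3}
$$

Its limit $\sigma\ge0$ is the interface tension [13], which is positive for $T<T_c$ [14]. We use the Griffiths and FKG inequalities [15] freely.

### B. Comparison of two fields

Consider a finite pair ferromagnet in site fields $g_x$, and the same ferromagnet in fields $g'_x$ with $|g'_x|\le g_x$. The truncated correlations satisfy

$$
\langle s_x;s_y\rangle_g\le\langle s_x;s_y\rangle_{g'}. \tag{2.4}
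$$

If two frozen walls are attached ferromagnetically, then also

$$
\big[\langle s_x\rangle_{++}-\langle s_x\rangle_{--}\big]_g\le\big[\langle s_x\rangle_{++}-\langle s_x\rangle_{--}\big]_{g'}, \tag{2.5}
$$

$$
\Big[\frac{Z_{++}Z_{--}}{Z_{+-}Z_{-+}}\Big]_g\le\Big[\frac{Z_{++}Z_{--}}{Z_{+-}Z_{-+}}\Big]_{g'}. \tag{2.6}
$$

These are variants of the inequalities of Lebowitz and of Ellis and Monroe [16]. They are proved in Appendix A.

Let $n_w$ be the number of bonds to the walls, and let the field be uniform. The function $\ln(Z_{++}/Z_{--})$ vanishes at $h=0$ and never exceeds $2Kn_w$. By Eq. (2.5) its derivative is nonincreasing for $h\ge0$. Hence

$$
\sum_x\big[\langle s_x\rangle_{++}-\langle s_x\rangle_{--}\big]\le 2Kn_w/h\qquad(h>0). \tag{2.7}
$$

### C. Dependence on the separation and on the sign of the field

Take a film of $D+k+l$ layers with walls $c,c'$, where $k,l\ge1$. Apply additional fields $au$ and $bv$ to the layers $k$ and $k+D+1$, whose total spins are $M_1$ and $M_2$. Then $\partial_u\partial_v\ln Z=ab\langle M_1;M_2\rangle$. An infinite field turns a layer into a wall and factorizes $Z$. Integration therefore gives

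$$
\begin{aligned}
&\omega_{ac'}(D+l)+\omega_{cb}(D+k)-\omega_{ab}(D)-\omega_{cc'}(D+k+l)\\
&\qquad=ab\lim_{N\to\infty}N^{1-d}\int_0^\infty\!\!\int_0^\infty\langle M_1;M_2\rangle\,du\,dv .
\end{aligned} \tag{2.8}
$$

The integrand is nonnegative by FKG. The choice $(c,c')=(a,b)$, $k=l=1$ shows that $\omega_{++}$ is concave in $D$ and $\omega_{+-}$ is convex. Both are bounded, so the first is nondecreasing, the second is nonincreasing, and both converge. Thus $U,V,F\ge0$, and $F$ is nonincreasing in $D$.

Now take all four signs positive, $k=1$ and $l\to\infty$. The left side of Eq. (2.8) tends to $F(D,h)$. Each site field is $h$ plus a nonnegative term, so Eq. (2.4) applies to the integrand. We obtain

$$
F(D,h')\ge F(D,h),\qquad U(D,h')\ge U(D,h)\qquad(|h'|\le h), \tag{2.9}
$$

where the second inequality is the sum of the first over separations. Enriching the reservoir in the preferred component therefore never increases the attraction above its zero-field value. Both suprema may be restricted to $h\le0$.

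### D. Maximum of the amplitude for the grand potential

The central quantity is

$$
\Theta(D,h)=2\omega_{+-}(D,h)-\omega_{++}(D,h)-\omega_{--}(D,h). \tag{2.10}
$$

It is the logarithm, per unit area, of the ratio in Eq. (2.6). It is therefore even in $h$ and nonincreasing in $|h|$, and $\Theta(D,0)=2\sigma_D$.

We first show that distant walls decouple in a field:

$$
\Theta(\infty,h)=0\qquad(h\ne0). \tag{2.11}
$$

Let $h>0$ and take a laterally periodic film of $L=3k$ layers. Let $q(z)$ be the difference between the magnetizations of layer $z$ for $(+,+)$ and $(-,-)$ walls. By Eq. (2.7), some layer in the middle third has $q(z)\le4K/hk$.

Apply an additional field $u\ge0$ to that layer. The bound persists by Eq. (2.5). In addition $0\le q(z)\le2e^{4dK-2u}$, since the field overwhelms the $2d$ neighbors. Hence $\int_0^\infty q\,du\to0$ as $k\to\infty$, uniformly in $N$.

This integral equals $N^{1-d}\ln(P_{++}/P_{--})$, where $P_{ab}$ is the probability that the layer is entirely positive. As $N\to\infty$ along a subsequence with $z$ fixed, it tends to

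$$
\omega_{+-}(z-1)+\omega_{+-}(L-z)-\omega_{--}(L)-\omega_{++}(z-1)-\omega_{++}(L-z)+\omega_{++}(L).
$$

As $k\to\infty$ this tends to $\Theta(\infty,h)$, which proves Eq. (2.11).

Subtracting Eq. (2.11) from Eq. (2.10), we find for $h\neq0$

$$
U(D,h)+U(D,-h)+2V(D,h)=\Theta(D,h)\le2\sigma_D . \tag{2.12}
$$

Every term on the left is nonnegative, so $U(D,h)\le2\sigma_D$. For $h=0$ the same bound follows from Eq. (2.3).

For the lower bound, let $h>0$. Equation (2.11) gives

$$
U(D,-h)-U(D,h)=2\big[\omega_{+-}(\infty,h)-\omega_{++}(\infty,h)\big]-\big[f_{++}(D,-h)-f_{++}(D,h)\big].
$$

The first bracket is at least $\sigma$, because $Z_{++}/Z_{+-}$ increases with $h$ by FKG. The second bracket is at most $2hD$. Moreover, $U(D,h)$ is the supremum over $L$ of the continuous functions $\omega_{++}(L,h)-\omega_{++}(D,h)$, so $\liminf_{h\to0}U(D,h)\ge U(D,0)$. Letting $h\downarrow0$, we conclude that for all $d\ge2$, $K>0$ and $D\ge1$,

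$$
\boxed{\,2\sigma+U(D,0)\;\le\;\sup_hU(D,h)\;\le\;2\sigma_D\,} \tag{2.13}
$$

This is Eq. (1.1). For $T<T_c$ both sides tend to $2\sigma>0$ as $D\to\infty$, so the coefficient 2 cannot be improved in either bound.

### E. Maximum of the amplitude for the force density

Since $F$ is nonnegative and nonincreasing, $U(L,h)\ge(D-L+1)F(D,h)$ for $L\le D$. Equation (2.13) then gives, at every temperature,

$$
\sup_hF(D,h)\le\min_{1\le L\le D}\frac{2\sigma_L}{D-L+1}. \tag{2.14}
$$

For $T<T_c$ and $D\to\infty$, the right side is asymptotic to Kelvin's value $2\sigma/D$.

For a lower bound, let $m(K)$ be the spontaneous magnetization. Consider a box surrounded by plus spins, with a field $\lambda>0$ on $n$ complete layers. Appendix B shows that

$$
\ln\frac{Z(\lambda)}{Z(-\lambda)}\ge2m_1n\lambda N^{d-1}\qquad\text{if}\quad m(K-n\lambda/m_1^2)\ge m_1>0 . \tag{2.15}
$$

For $K>K_c$ we choose

$$
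m_1=m\big((K+K_c)/2\big),\qquad L=\lceil2D/m_1\rceil,\qquad h=(K-K_c)m_1^2/2L .
$$

Put $G(j)=f_{++}(j,-h)-f_{++}(j,h)$. Equation (2.15) gives $G(L)\ge2m_1Lh$, while $G(D)\le2Dh\le m_1Lh$. Since $p(h)$ is even,

$$
m_1Lh\le G(L)-G(D)=\sum_{j=D}^{L-1}\big[F(j,-h)-F(j,h)\big]\le L\,F(D,-h).
$$

Using $L\le3D/m_1$, we obtain for every $D\ge1$

$$
\sup_hF(D,h)\ge(K-K_c)\,m_1^4/6D . \tag{2.16}
$$

At every $T<T_c$, therefore, the maxima of both $\Delta$ and $\mathcal A$ are of order $D^{d-1}$.

### F. Results in the scaling region

At $T_c$ we have $\sigma=0$, and Eq. (1.1) becomes

$$
\sup_h\Delta/\Delta_0\le2(1+\Delta_{+-}/\Delta_0). \tag{2.17}
$$

If $\sigma_L\propto L^{1-d}$, the best choice in Eq. (2.14) is $L\simeq(d-1)D/d$. It yields

$$
\sup_h\mathcal A\le\frac{2d^d}{(d-1)^{d-1}}(\Delta_0+\Delta_{+-}). \tag{2.18}
$$

For $d=2$, $\Delta_0=\pi/48$ and $\Delta_{+-}=23\pi/48$ [17]. For $d=3$, simulations give $\Delta_0\simeq0.41$ and $\Delta_{+-}\simeq2.8$ [18]. The critical-point force amplitude is $(d-1)\Delta_0$. The enhancement factors on the critical isotherm are then bounded as follows.

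| Amplitude | Upper bound | Published estimate |
|---|---|---|
| $\Delta$, $d=2$ | 48 | – |
| $\mathcal A$, $d=2$ | 192 | about 100 [5] |
| $\Delta$, $d=3$ | 16 | 13.36 [4] |
| $\mathcal A$, $d=3$ | 53 | 24.45 [4] |

Below $T_c$ the tension term dominates Eq. (1.1) as $t\to-\infty$. For $d=3$ we have $\sigma D^2=R|t|^{2\nu}$, with the universal number $R\simeq0.387$ [19]. Hence

$$
\sup_h\Delta\simeq0.77\,|t|^{2\nu}\qquad(t\to-\infty). \tag{2.19}
$$

The tension of the functional in Ref. [4] corresponds to $R=0.075\times2.99^2\simeq0.67$, which makes this term about 70% too large.

## III. Capillary condensation near $T_c$

We now take $d=3$ and write $f=f_{++}$. The mean spin of the film is $\bar s(h)=-D^{-1}\partial f/\partial h$, a nondecreasing function of $h$. We define $T_c^{\rm ca}(D)$ as the supremum of the temperatures at which $\bar s$ has a jump.

### A. Upper bound on the capillary critical temperature

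Ding, Song and Sun [11, Corollary 1.3] proved that $\langle s_x;s_y\rangle_g\le\langle s_xs_y\rangle_0$ for every finite pair ferromagnet and site fields $g$ of arbitrary signs. The walls and the reservoir act on the film as such fields. Using free lateral boundaries and summing over $x,y$, we get

$$
|\bar s(h)-\bar s(h')|\le\chi_{\rm free}\,|h-h'| . \tag{3.1}
$$

Here $\chi_{\rm free}=\sup_x\sum_y\langle s_xs_y\rangle$ is the zero-field susceptibility of the infinite film with free surfaces. It is finite above $T_c^{\rm free}(D)$. In that range there is neither a jump nor a divergent susceptibility at any field. This proves the upper bound in Eq. (1.2).

Hasenbusch [20] located the transition of the free film at $t=-6.444(10)$, in the same scaled variable. With universality it follows that

$$
t_c^{\rm ca}\le-6.44(1). \tag{3.2}
$$

This excludes the value $-3.14$ of Ref. [4]. The jumps found there at $t=-4$ and $t=-6$ must be rounded by fluctuations.

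### B. Existence of the transition and choice of temperatures

The rest of this section proves the following statement, which implies the lower bound in Eq. (1.2).

*Let $D$ be sufficiently large and $\kappa=D^{-1/224}$. For all $K$ in a set that fills at least 99% of the interval $[K_c+\kappa,K_c+2\kappa]$, there is a field $h^{\rm ca}$ with $-5K/m(K)D<h^{\rm ca}<0$ at which the adsorption $D\bar s$ jumps by at least $D^{0.9}$.*

We will show that a short interval of values of $\bar s$ just below $m=m(K)$ is forbidden. This strategy comes from Ref. [21]. In what follows, $C$ and $c$ are positive absolute constants that may change from line to line, and $\kappa$ is small.

On the above interval $m\ge c\kappa^{1/2}$ [22]. Let $p_0(K)$ be the zero-field pressure and $p_0'$ its right derivative. Both $p_0'$ and $m$ are bounded and nondecreasing. The Hardy–Littlewood maximal inequality, applied to the measure $d(p_0'+m)$, shows that 99% of the values of $K$ satisfy

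$$
(p_0'+m)(K+y)-(p_0'+m)(K-y)\le Cy/\kappa\qquad\text{for all }0<y\le\kappa . \tag{3.3}
$$

We fix such a $K$ and set

$$
\lambda=\kappa^{18},\qquad\epsilon=\kappa^{20},\qquad\theta=\kappa^{42}\le(\epsilon m)^2,\qquad h_0=5K/mD . \tag{3.4}
$$

### C. Local order

Let $\Lambda$ be an $N\times N\times D$ box surrounded by plus spins, with $N\ge D$ a multiple of $4\ell$. We divide it into $\ell\times\ell\times D$ *cells* and group these into *blocks* of $2\times2$ cells. Let $S_i(z)$ be the mean spin in layer $z$ of cell $i$. For each block we define

$$
\phi=\frac1D\sum_z\sum_{i,j\in\rm block}\big[S_i(z)S_j(z)-m^2\big]^2 . \tag{3.5}
$$

Let $\Phi$ be the average of $\phi$ over the blocks.

Add to the exponent of the zero-field weight any terms $\sum_AJ_As_A$, where $s_A=\prod_{x\in A}s_x$. We claim that if $\sum_A|J_A|\le64\rho|\Lambda|$ with $1/D\le\rho\le\kappa$, then

$$
\langle\Phi\rangle\le C\big(\ell^{-1}+\ell\,\kappa^{-9/2}\rho^{1/2}\big). \tag{3.6}
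$$

The proof is a quantitative form of Lebowitz's argument that equal energies force equal even correlations [23].

Consider first the plus state of the infinite lattice. The infrared bound [24], applied at $h>0$ and followed by $h\downarrow0$, bounds the Fourier transform of $\langle s_0;s_x\rangle$ by $C/k^2$. Integration over $k_z$ leaves $C/|k_\parallel|$. Splitting the remaining integral at $|k_\parallel|=1/\ell$ gives $\langle(S_i-m)^2\rangle\le C/\ell$. Since $|S_iS_j-m^2|\le|S_i-m|+|S_j-m|$, this state has $\langle\Phi\rangle\le C/\ell$. Within $\Lambda$ it is a mixture of zero-field systems with various boundary spins.

We now compare three kinds of system in $\Lambda$:

- (a) the perturbed system;
- (b) the unperturbed system with arbitrary boundary spins;
- (c) system (a) with each added $J_A$ replaced by $|J_A|$.

If the internal coupling is changed to a nearby value $K'$, each of them has $|\Lambda|^{-1}\ln Z=p_0(K')+O(\rho)$. By convexity in $K'$, the derivative of this function at $K$ lies between $p_0'(K-y)-C\rho/y$ and $p_0'(K+y)+C\rho/y$.

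For an internal bond $e$, let $\delta_e$ be the mean of $s_e$ in (c) minus its mean in (a) or (b). Taking $y=(\rho\kappa)^{1/2}$ and using Eq. (3.3), we obtain

$$
\sum_e\delta_e\le C(\rho/\kappa)^{1/2}|\Lambda| . \tag{3.7}
$$

The couplings of (c) dominate the moduli of those of (a) and (b). Thus $\delta_e\ge0$, and Eq. (B2) of Appendix B applies.

Expanding Eq. (3.5) produces averages of $s_xs_{x'}$ and of products of two such pairs, with $x$ and $x'$ uniform in one layer of the cells $i$ and $j$. Join $x$ to $x'$ along the row of $x$ and the column of $x'$. The spin product can then be built from 1 by multiplying by one bond at a time.

Each intermediate product has at most four spins, so its mean in (c) is at least $m^4$ by the Griffiths inequalities. By Eq. (B2), the mean of the final product in (c) differs from that in (a) or (b) by at most $m^{-8}\sum_{e\in\rm paths}\delta_e$.

The paths stay in the block, and a given bond lies on a given path with probability at most $1/\ell$. There are $|\Lambda|/4\ell^2$ block layers. By Eq. (3.7), the means of $\Phi$ in the three systems therefore differ by at most $Cm^{-8}\ell(\rho/\kappa)^{1/2}$. Averaging (b) over the boundary spins proves Eq. (3.6).

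We draw two consequences. First, let the perturbation be a uniform field $\lambda$, with $\rho=\lambda$ and $\ell=\lceil\kappa^{-9/4}\rceil$. Let $m_\lambda\ge m$ be the bulk magnetization in this field. Since $\langle S_i^2\rangle\ge m_\lambda^2$, we have $(m_\lambda^2-m^2)^2\le\langle\Phi\rangle\le C\kappa^{9/4}$. Because $m^4\ge c\kappa^2$,

$$
m_\lambda\le1.1\,m . \tag{3.8}
$$

Second, and from now on, take $\ell=\lceil\kappa^{-43}\rceil$ and $\rho=\kappa^{181}$. Then Eq. (3.6) gives $\langle\Phi\rangle\le C\kappa^{43}\le\theta/2$. From $|S_i|\le m+|S_i^2-m^2|/m$, the total spin $M$ obeys

$$
\langle M\rangle_h\le(m+\epsilon)|\Lambda|\qquad(0\le h\le\rho). \tag{3.9}
$$

The perturbation $\rho|\Lambda|\Phi$ is also admissible in Eq. (3.6). Convexity in its strength gives $\ln\langle e^{\rho|\Lambda|\Phi}\rangle_0\le\rho|\Lambda|\theta/2$. Since $\rho\theta D=1/\kappa$, the zero-field probability of $\Phi>\theta$ is at most $e^{-N^2/2\kappa}$. A field $|h|\le h_0$ changes probabilities by a factor of at most $e^{2h_0|\Lambda|}\le e^{C\kappa^{-1/2}N^2}$. Thus

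$$
P_h(\Phi>\theta)\le e^{-N^2}\qquad(|h|\le h_0). \tag{3.10}
$$

### D. Cost of a reversed layer

We call a layer of $\Lambda$ *regular* if its magnetization in the uniform field $\lambda$ is at most $1.2m$. With minus boundary spins, every layer has magnetization at most $m_\lambda\le1.1m$. Each irregular layer therefore contributes at least $0.1mN^2$ to the sum in Eq. (2.7), where now $n_w\le6N^2$. Hence there are at most $C/m\lambda<\epsilon D/2$ irregular layers.

Let $M_z$ be the total spin of a regular layer, and apply a field to this layer alone. The Griffiths inequalities give $\ln[Z(\lambda)/Z(0)]\le1.2m\lambda N^2$.

Equation (2.15) applies with $n=1$ and $m_1=0.9m$. Indeed $\lambda/m_1^2\le C\kappa^{17}$, and by Eq. (3.3) such a decrease of $K$ lowers $m$ by at most $C\kappa^{16}$. Thus $\ln[Z(\lambda)/Z(-\lambda)]\ge1.8m\lambda N^2$, and

$$
P_0(M_z\le0)\le Z(-\lambda)/Z(0)\le e^{-0.6m\lambda N^2}. \tag{3.11}
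$$

Let $E_z$ be the event that $M_z\le0$ and $M\ge(m-11\epsilon)|\Lambda|$. For $h\ge0$, FKG gives $P_h(E_z)\le P_0(M_z\le0)$. For $-h_0\le h<0$, Jensen's inequality and Eq. (3.9) give

$$
P_h(E_z)=\frac{\langle 1_{E_z}e^{hM}\rangle_0}{\langle e^{hM}\rangle_0}\le P_0(M_z\le0)\,e^{12\epsilon h_0|\Lambda|}.
$$

The gain per unit area is $12\epsilon h_0D\le C\kappa^{39/2}$, whereas the cost is $0.6m\lambda\ge c\kappa^{37/2}$. For every regular $z$ we conclude that

$$
P_h(E_z)\le e^{-2\kappa^{19}N^2}\qquad(|h|\le h_0). \tag{3.12}
$$

### E. The first-order transition

Let $\mu_i$ be the mean spin of cell $i$. We call the cell *dense* if $\mu_i\ge m-4\epsilon$ and *dilute* if $\mu_i\le m-5\epsilon$. A block is *mixed* unless its four cells are all dense or all dilute.

Consider a mixed block with $\phi\le\theta$, and put $w(z)=\max_{i,j}|S_i(z)S_j(z)-m^2|$. The average of $w$ over $z$ is at most $\epsilon m$. If $w(z)<m^2$, the four $S_i(z)$ have a common sign $\eta(z)$. Otherwise we set $\eta(z)=1$.

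Since $\big||S_i|-m\big|\le w/m$, in both cases $|S_i(z)-m\eta(z)|\le3w(z)/m$. With $\bar\eta$ the average of $\eta$ over $z$, we get

$$
|\mu_i-m\bar\eta|\le3\epsilon . \tag{3.13}
$$

Some cell is not dilute, so all four $\mu_i$ exceed $m-11\epsilon$. Some cell is not dense, so $m\bar\eta<m-\epsilon$. Hence $\eta=-1$ on more than $\epsilon D/2$ layers, and one of these layers is regular.

Every mixed block thus realizes one of at most $D+1$ events. Either $\phi>\theta$, or, for some regular $z$, the block has mean spin at least $m-11\epsilon$ and negative total spin in layer $z$. Each event is invariant under the lateral reflections of the block. If one of them occurs in all blocks, then $\Phi>\theta$ or $E_z$ holds.

We now pass to periodic lateral boundaries. This changes probabilities by a factor of at most $e^{CND}$. For large $N$, the probabilities in Eqs. (3.10) and (3.12) therefore remain below $e^{-\kappa^{19}N^2}$.

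The periodic film is reflection positive across the vertical planes between blocks, at any $h$. The chessboard estimate [15, 25] bounds the joint probability of such events in distinct blocks by a product of factors, one for each block. The factor for an event is its probability of occurring in all blocks, raised to the power $4\ell^2/N^2$. Summing over the choices of events, we find that $k$ given blocks are all mixed with probability at most $\zeta^k$, where

$$
\zeta=(D+1)e^{-4\ell^2\kappa^{19}}\le(\kappa^{-224}+1)\,e^{-\kappa^{-67}}. \tag{3.14}
$$

Next allow every $2\times2$ group of cells as a block. These overlapping blocks form four tilings, so any $k$ of them are all mixed with probability at most $\zeta^{k/4}$. Neighboring blocks share cells. If both are unmixed, they are therefore of the same type.

Suppose two given cells are neither both dense nor both dilute, and fix a block containing each. No path of unmixed blocks joins these two blocks. There is then a contour of mixed blocks, connected through nearest or diagonal neighbors, that contains or surrounds one of them or winds around the torus. There are at most $C^k$ such contours of size $k$. The probability is thus at most $\sum_{k\ge1}C^k\zeta^{k/4}\le C\zeta^{1/4}$, uniformly in the two cells, in large $N$, and in $|h|\le h_0$.

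Fix one cell, and note that $\zeta^{1/4}\ll\epsilon$. By Markov's inequality, with probability at least $1/2$ this cell is dense or dilute and all but a fraction $\epsilon/8$ of the cells share its type. On this event $M/|\Lambda|$ lies outside the interval

$$
\big(m-\tfrac{19}4\epsilon,\;m-\tfrac{17}4\epsilon\big). \tag{3.15}
$$

Wherever $f$ is differentiable, $M/|\Lambda|$ converges in probability to $\bar s(h)$. Hence $\bar s(h)$ avoids this interval for $|h|\le h_0$.

It remains to find values of $\bar s$ on both sides of the interval. Reversing both walls gives

$$
f(-h_0)\le f(h_0)+4K\le f(0)-mDh_0+4K<f(0),
$$

so $\bar s<0$ somewhere in $(-h_0,0)$.

On the other side, $m$ is continuous at $K$ by Eq. (3.3). For small $h>0$, Eq. (2.15) with $n=D$ therefore gives $f(-h)-f(h)\ge2(m-\epsilon)Dh$. Equation (3.9) gives $f(0)-f(h)\le(m+\epsilon)Dh$. Subtracting, we obtain $\bar s(0^-)\ge m-3\epsilon$.

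The monotone function $\bar s$ must therefore jump across the interval (3.15) at some $h^{\rm ca}\in(-h_0,0)$. The adsorption jumps by at least $\epsilon D/2=D^{51/56}/2\ge D^{0.9}$. This completes the proof.

## IV. Summary and remarks

We have bounded the off-critical Casimir amplitudes and the capillary critical temperature of Ising films without a local functional approximation.

(i) Section II determines the maximum of $\Delta$ over the reservoir field, at every $T$ and $D$, to within $\Delta_0+2\Delta_{+-}$. The result is asymptotically exact below $T_c$, where the maxima of both $\Delta$ and $\mathcal A$ grow as $D^{d-1}$. At $T_c$ the enhancement is limited by the ratio of the amplitudes for unlike and like walls.

(ii) Section III shows that capillary condensation survives lateral fluctuations to within an inverse power of $D$ of $T_c$. It also shows that the transition ends no higher than $T_c^{\rm free}$.

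Three comments concern the scope of these results.

1) The exponent $1/224$ comes from crude estimates and is far from the expected $1/\nu\simeq1.59$. We have not proved the Fisher–Nakanishi law, nor the uniqueness of the transition. Existence is shown for most temperatures in the stated interval, not for all.

2) For $T\ge T_c$ the lower bound in Eq. (1.1) is just the zero-field value. There our result limits the enhancement but does not establish its size.

3) Equation (2.6) makes no use of planar geometry. For two colloidal particles of any shape, the free energies of the two unlike pairings minus those of the two like pairings form a combination that is largest at $h=0$.

## Appendix A: Four-replica inequalities

We use the method of Ellis and Monroe [16]. Take independent replicas $s^1,s^2$ in the fields $g$ and $s^3,s^4$ in the fields $g'$. At each site define

$$
\begin{aligned}
\alpha&=\tfrac12(s^1+s^2+s^3+s^4),&\beta&=\tfrac12(s^1+s^2-s^3-s^4),\\
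\gamma&=\tfrac12(s^1-s^2+s^3-s^4),&\delta&=\tfrac12(-s^1+s^2+s^3-s^4).
\end{aligned}
$$

The transformation is orthogonal, so the exponent of the joint weight is

$$
K\sum_{\langle xy\rangle}(\alpha_x\alpha_y+\beta_x\beta_y+\gamma_x\gamma_y+\delta_x\delta_y)+\sum_x\big[(g_x+g'_x)\alpha_x+(g_x-g'_x)\beta_x\big]. \tag{A1}
$$

All its coefficients are nonnegative.

The sixteen states of a site are permuted by reversing $(\gamma,\delta)$, by reversing $(\beta,\delta)$, and by reversing all four variables. The sum of $\alpha^i\beta^j\gamma^k\delta^l$ over these states thus vanishes unless the four exponents have equal parity. In that case it is nonnegative, because $\alpha\beta\gamma\delta=(s^1s^2-s^3s^4)^2/4$. Expanding the exponential, we see that every monomial has a nonnegative mean.

We have $s^3-s^4=\gamma+\delta$ and $s^1-s^2=\gamma-\delta$. The right side of Eq. (2.4) minus the left side is therefore $\langle\gamma_x\delta_y+\delta_x\gamma_y\rangle\ge0$.

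Next give both walls the replica values $(+,-,+,-)$, for which $(\alpha,\beta,\gamma,\delta)=(0,0,2,0)$. This adds only nonnegative coefficients to Eq. (A1). The right side of Eq. (2.5) minus the left side is $2\langle\delta_x\rangle\ge0$.

Finally, keep the first wall and give the second the values $(-,+,+,-)$ or $(+,-,-,+)$. These correspond to $(0,0,0,2)$ and $(0,0,0,-2)$. The joint partition functions are, respectively,

$$
[Z_{+-}Z_{-+}]_g[Z_{++}Z_{--}]_{g'}\qquad\text{and}\qquad[Z_{++}Z_{--}]_g[Z_{+-}Z_{-+}]_{g'} .
$$

Their expansions agree term by term up to sign, and all terms of the first are nonnegative. The first is thus at least the second, which is Eq. (2.6).

## Appendix B: Lebowitz's inequality and the cost of an opposing field

Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ have the weights $\exp\sum_AJ_As_A$ and $\exp\sum_AJ'_As_A$, with $|J'_A|\le J_A$. Lebowitz [23] proved that, for all sets of sites $B$ and $X$,

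$$
\delta_B\equiv\langle s_B\rangle-\langle s_B\rangle'\ge\big|\langle s_X\rangle\langle s_Bs_X\rangle'-\langle s_Bs_X\rangle\langle s_X\rangle'\big| . \tag{B1}
$$

To see this, put $v_x=s_xs'_x$ in the product of the two systems. At fixed $v$ the spins $s$ have couplings $J_A+J'_Av_A\ge0$. The first Griffiths inequality then shows that $s_B(1-v_B)(1\pm v_X)$ has a nonnegative mean, which is Eq. (B1).

In terms of $r(s_X)=\langle s_X\rangle'/\langle s_X\rangle$, with $r(1)=1$, Eq. (B1) reads

$$
|r(s_Bs_X)-r(s_X)|\le\frac{\delta_B}{\langle s_X\rangle\langle s_Bs_X\rangle}. \tag{B2}
$$

We also have $0\le\langle s_X\rangle-\langle s_X\rangle'\le1-r(s_X)$.

To derive Eq. (2.15), we adapt the argument of Lebowitz and Pfister for the interface tension [14]. Let the two systems have the fields $\lambda$ and $-\lambda$ on the $n$ layers. Put $H(K,\lambda)=\ln[Z(\lambda)/Z(-\lambda)]$. Then $\partial_KH=\sum_e\delta_e$, where the sum includes the bonds to the boundary.

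Suppose that $m(K)\ge m_1$, so that $\langle s_x\rangle\ge m_1$ at every site. Applying Eq. (B2) along the vertical path from the lower wall to $x$ gives

$$
\langle s_x\rangle-\langle s_x\rangle'\le m_1^{-2}\sum_{e\in\rm path}\delta_e .
$$

As $x$ runs over the $n$ layers, each bond is used at most $n$ times. Hence

$$
\partial_\lambda H=\sum_x\big(\langle s_x\rangle+\langle s_x\rangle'\big)\ge2m_1nN^{d-1}-\frac n{m_1^2}\,\partial_KH . \tag{B3}
$$

We integrate along the straight line from $(K-n\lambda/m_1^2,\,0)$, where $H=0$, to $(K,\lambda)$. The condition in Eq. (2.15) ensures that $m\ge m_1$ on the whole line, and Eq. (2.15) follows.
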